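\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{notation}[Lemma]{Notation}
\newtheorem{question}[Lemma]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.5truecm}}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{{\mathbb N}_0}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
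\newcommand{\fQ}{\mathfrak Q}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title[A parametrization of pure projective modules]{Pure projective modules over commutative local noetherian rings: a parametrization via the completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative local noetherian ring with completion $\wh R$. Herbera, P\v r\'\i hoda and Wiegand proved that a pure projective $R$-module $P$ is determined by the multiplicities of the indecomposable summands of $P\otimes_R\wh R$, and they asked for a parametrization of these modules and of their direct sum decompositions. We give one, by determining which families of multiplicities occur. There is no restriction on $R$, on its Krull dimension, or on the number of generators of $P$. The answer is expressed in terms of finitely generated modules, with one condition for each indecomposable summand of a completed localization of such a module.

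The main step is a descent theorem for algebras with local units whose corners are module-finite over $R$: a projective module over the completed algebra is extended if and only if it is extended modulo every prime ideal.

As applications we obtain Levy--Odenthal criteria in all dimensions, an explicit description of the pure projective modules over analytically normal domains of dimension two, and indecomposable pure projective modules over regular local rings that are not finitely generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A module over a noetherian ring is \emph{pure projective} if it is a direct summand of a direct sum of finitely generated modules. Over a complete commutative local noetherian ring each such module is, in a unique way, a direct sum of finitely generated indecomposable ones. Without completeness both existence and uniqueness of the decomposition fail. The failure of uniqueness for finitely generated modules has been studied at length, see \cite{W,LW}. Much less is known about infinitely generated modules, and the following problem is named in \cite[Question~1.2]{HPW} as the main motivation of that paper.

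\begin{question}\label{q1}
Is there a parametrization of the (countably generated) pure projective modules over a commutative local noetherian ring $R$, and of their direct sum decompositions?
\end{question}

Herbera, P\v r\'\i hoda and Wiegand found the right invariants. Let $\Lc$ be the set of isomorphism classes of indecomposable summands of the modules $M\otimes_R\wh R$, with $M$ finitely generated. If $P$ is pure projective, then
\[P\otimes_R\wh R\cong\bigoplus_{L\in\Lc}L^{(\mu_P(L))}\]
for unique cardinals $\mu_P(L)$. By \cite[Theorem~9.11]{HPW}, whose proof follows \cite{P1}, the function $\mu_P$ determines $P$ up to isomorphism. So Question~\ref{q1} becomes:

\begin{question}\label{q2}
Which cardinal-valued functions on $\Lc$ are of the form $\mu_P$?
\end{question}

The earlier work concentrates on the category $\Add(M)$ of summands of direct sums of copies of one finitely generated module $M$. The countably generated modules in $\Add(M)$ correspond to the solutions in $\No\cup\{\infty\}$ of some finite system of linear equations and congruences \cite{HP}; for larger cardinals see \cite{NS}. The system is identified in \cite[Theorem~11.8]{HPW} when $R$ is a domain of Krull dimension one with reduced completion and $M$ is torsion-free. This extends the criterion of Levy and Odenthal \cite{LO,HW} for finitely generated modules. Further results on torsion-free modules in dimension one are in \cite{AHP1,AHP2}.

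The descriptions of $\Add(M)$ rest on P\v r\'\i hoda's theory of fair-sized projective modules \cite{P2}: a countably generated projective $\End_R(M)$-module has a smallest ideal modulo which it is finitely generated. Nothing of the kind holds once infinitely many members of $\Lc$ are involved, and new phenomena appear. For instance, the indecomposable modules in $\Add(M)$ are finitely generated \cite[Remark~3.7 and Corollary~3.14]{HPW}, whereas we will see that $\mathbb C[t_1,t_2]_{(t_1,t_2)}$ has indecomposable pure projective modules that are not.

In this paper we answer Question~\ref{q2} for every $R$ and for arbitrary cardinals. If $\fp$ is a prime ideal of $R$ or of $\wh R$, write $T(\fp)$ for the completion of the local ring at $\fp$. A \emph{point} is a pair $x=(\fp,N)$, where $\fp$ is a prime of $R$ and $N$ is an indecomposable summand of $M\otimes_RT(\fp)$ for some finitely generated $M$. It has finitely many \emph{branches} $y=(\fq,N')$, where $\fq$ is a minimal prime of $\fp\wh R$ and $N'$ is an indecomposable summand of $N\otimes_{T(\fp)}T(\fq)$. Let $\Lc_y$ consist of the $L\in\Lc$ such that $N'$ is a summand of $L\otimes_{\wh R}T(\fq)$, and let $\Lc_x$ be the union of the sets $\Lc_y$ over the branches of $x$. Our main result, Theorem~\ref{main}, says that a function $\mu$ is of the form $\mu_P$ if and only if, at each point $x=(\fp,N)$ with $\fp$ not maximal, one of the following holds:
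\begin{itemize}
\item[(a)] $\mu$ agrees on $\Lc_x$ with $\mu_M$ for some finitely generated $R$-module $M$;
\item[(b)] the sums $\sum_{L\in\Lc_y}\mu(L)$, for $y$ a branch of $x$, are all equal to the same infinite cardinal.
\end{itemize}
So the pure projective modules are computed from the finitely generated ones. These have to be part of the input, since their multiplicity functions are among those being described. In low dimension we make condition (a) explicit.

\bigskip

We now explain how the paper is organized. Pure projective modules are the projective modules over the functor ring of the category of finitely generated modules. This ring has no identity and need not be noetherian, but its corners are module-finite over $R$. In \S\ref{s:primes} we study prime ideals of algebras of this kind, and we introduce \emph{balanced} projective modules over their completions. In \S\ref{s:factors} we show that a balanced module has enough finitely generated factors that are extended. These factors replace the single factor used in the fair-sized theory.

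In \S\ref{s:approx} we reduce descent to finding homomorphisms whose image is finitely generated and extended. A Baire category argument produces homomorphisms whose image is extended in any prescribed corner. In \S\ref{s:countable} we combine this with noetherian induction on $R$ to prove that countably generated balanced modules are extended. The countability hypothesis is removed in \S\ref{s:large}, and Theorem~\ref{descent} is the resulting descent theorem.

We return to $R$-modules in \S\ref{s:param}, where Theorem~\ref{main} is proved. In \S\ref{s:examples} we show that linear equations suffice in many cases, among them all rings of dimension one (Corollary~\ref{LOgeneral}). We also treat vector bundles on the punctured spectrum and analytically normal domains of dimension two, and we construct the indecomposable modules mentioned above.

\medskip

Throughout, $R$ is a commutative local noetherian ring with maximal ideal $\fm$. For any $R$-module or $R$-algebra $N$, finitely generated or not, $\wh N$ means $N\otimes_R\wh R$. The residue field at a prime $\fp$ is $\kappa(\fp)$. Ideals are two-sided, $\N=\{1,2,\dots\}$ and $\No=\N\cup\{0\}$. Results of \cite{HPW} are numbered as in its arXiv version.

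\section{Locally finite algebras and the branches of a prime ideal}\label{s:primes}

\begin{Def}
An $R$-algebra $S$, possibly without identity, is \emph{locally finite} if each finite subset of $S$ lies in a corner $eSe$, where $e=e^2\in S$, and each corner is a finitely generated $R$-module.
\end{Def}

Until the end of \S\ref{s:large}, $S$ is a locally finite $R$-algebra, and $S$-modules $N$ are unitary, that is, $SN=N$ or $NS=N$. Factors of $S$ are locally finite, and the property is preserved by base change. Each finite subset of $\wh S$ lies in $e\wh Se$ for an idempotent $e$ of $S$. We collect some standard facts, which will be used freely.

\begin{Rem}\label{standard}
(1) The finitely generated projective left modules are the summands of the modules $(Se)^n$. The functor $F\mapsto F^*=\Hom_S(F,S)$ is a duality between them and the finitely generated projective right modules, and $\Hom_S(F,-)$ commutes with base change. If $N$ is a finitely generated left module, then $N=SeN$ for all large enough $e$. If $W$ is a subquotient of $N$, then every $eW$ is a finitely generated $R$-module, so $W=\fm W$ implies $W=0$.

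(2) For an idempotent $e$, the map $\fP\mapsto e\fP e$ is an order isomorphism from the prime ideals of $S$ not containing $e$ onto the prime ideals of the noetherian ring $eSe$. Such a prime contains an ideal $I$ if and only if it contains $eIe$. An idempotent that lies in all primes containing $I$ lies in $I$. A prime $\fP$ \emph{lies over} the prime $\fp=\{r\in R\mid rS\subseteq\fP\}$, and $S/\fP$ is torsion-free over $R/\fp$. If $\fQ$ is a prime of $\wh S$, then $\fQ\cap S$ is a prime of $S$.

(3) Assume that $R$ is complete, for example artinian. Then the corners of $S$ are semiperfect. Hence finitely generated modules have projective covers, and each projective right module $Z$ is a direct sum of modules $\eps S$ with $\eps S\eps$ local, uniquely up to isomorphism \cite[Chapter~2]{F}. These indecomposable modules correspond bijectively to the primes lying over $\fm$: the prime $\fP$ attached to $\eps S$ is the only one over $\fm$ that does not contain $\eps$. The multiplicity of $\eps S$ in $Z$ is the length of the semisimple module $Z/Z\fP$. The same holds for left modules.
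\end{Rem}

\begin{Def}
Let $\fP$ be a prime of $S$ lying over $\fp$. A \emph{branch} of $\fP$ is a prime $\fQ$ of $\wh S$ such that $\fQ\cap S=\fP$ and $\fQ$ lies over a minimal prime of $\fp\wh R$.
\end{Def}

\begin{Lemma}\label{branches}
Let $\fP$ be a prime of $S$. Then:
\begin{itemize}
\item[(i)] The set of branches of $\fP$ is finite and non-empty. An idempotent of $\wh S$ lies in $\wh\fP$ if and only if it lies in every branch.
\item[(ii)] If $\fQ$ is a prime of $\wh S$ with $\fQ\cap S=\fP$, then some branch of $\fP$ contains exactly the same idempotents as $\fQ$.
\end{itemize}
\end{Lemma}

\begin{Proof}
We may assume that $\fP=0$ and that it lies over $\fp=0$. Let $K$ be the field of fractions of $R$, and let $e\neq0$ be an idempotent of $S$. The $K$-algebra $A=eSe\otimes_RK$ is prime and finite dimensional, hence simple. Let $Z$ be its center, and put $C=Z\otimes_R\wh R$. The ring $C$ is finite and free over $K\otimes_R\wh R$, so it is noetherian.

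The ring $e\wh Se$ embeds in its localization $A\otimes_R\wh R=A\otimes_ZC$. As $A$ is central simple over $Z$, the ideals of $A\otimes_ZC$ correspond to the ideals of $C$. Hence the primes of $\wh S$ that contract to $0$ correspond, preserving inclusions, to the primes of $C$. By going-down and incomparability, the branches correspond to the minimal primes of $C$.

An idempotent $\eps\in e\wh Se$ generates an idempotent ideal of $A\otimes_ZC$. The corresponding ideal of $C$ is idempotent, so it is a direct factor. Thus the primes containing $\eps$ form an open and closed subset of $\operatorname{Spec}C$, which is proper if $\eps\ne0$. Since $e$ can be taken arbitrarily large, this proves (i), and it shows that (ii) holds for any branch contained in $\fQ$.
\end{Proof}

A projective $\wh S$-module is \emph{extended} if it is isomorphic to $\wh P$ for a projective $S$-module $P$. By faithful flatness, $P$ is finitely generated whenever $\wh P$ is. We write projective right $\wh S$-modules as
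\[X=\bigoplus_{i\in\Omega}\eps_i\wh S,\]
where the $\eps_i$ are idempotents of $\wh S$. For a prime $\fQ$ of $\wh S$ we put
\[\Omega(\fQ)=\{i\in\Omega\mid\eps_i\notin\fQ\}.\]

\begin{Def}\label{balanced}
The module $X$ is \emph{balanced at} a prime $\fP$ of $S$ if one of the following holds:
\begin{itemize}
\item[(F)] $X/X\fP$ is finitely generated, and it is extended from $S/\fP$;
\item[(I)] the sets $\Omega(\fQ)$, for $\fQ$ a branch of $\fP$, all have the same infinite cardinality.
\end{itemize}
It is \emph{balanced} if it is balanced at every prime of $S$.
\end{Def}

\begin{Rem}\label{sums}
Suppose that (F) holds, say $X/X\fP\cong\wh Q$, and let $\fQ$ be a prime with $\fQ\cap S=\fP$. If $\Omega(\fQ)=\emptyset$, then $X=X\fQ$. So every homomorphism $Q\to S/\fP$ takes values in $(\fQ\cap S)/\fP=0$, and $Q=0$. Therefore, under (F), the sets $\Omega(\fQ)$ are finite and are either all empty or all non-empty. It follows that any direct sum of modules balanced at $\fP$ is balanced at $\fP$.
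\end{Rem}

\begin{Lemma}\label{necessary}
Let $\fP$ be a prime of $S$ lying over $\fp$, and assume that $X/X\fP\cong\wh Q$ for a projective $S/\fP$-module $Q$. Then $X$ is balanced at $\fP$. Condition \emph{(F)} holds if $Q_\fp$ has finite length, and \emph{(I)} holds otherwise.
\end{Lemma}

\begin{Proof}
Again assume that $\fP=0$ and $\fp=0$, and let $K$ be the field of fractions of $R$. The only prime of $S\otimes_RK$ is $0$. By Remark~\ref{standard}(3), $Q\otimes_RK\cong\big(u(S\otimes_RK)\big)^{(\lambda)}$ for a nonzero idempotent $u$, where $\lambda$ is the length of $Q\otimes_RK$.

If $\lambda$ is finite, then $X\otimes_RK$ is finitely generated. So almost all $\eps_i$ vanish in $\wh S\otimes_RK$, which contains $\wh S$, and $X$ is finitely generated.

Let $\lambda$ be infinite, and let $\fQ$ be a branch. The ring $(\wh S/\fQ)\otimes_RK$ contains both $\wh S/\fQ$ and $S\otimes_RK$. Hence $(X/X\fQ)\otimes_RK$ is a direct sum of $|\Omega(\fQ)|$ nonzero cyclic modules, and also of $\lambda$ nonzero cyclic modules. Therefore $|\Omega(\fQ)|=\lambda$.
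\end{Proof}

\section{Finitely generated factors of a balanced module}\label{s:factors}

Our aim is to show that balanced modules are extended. For finitely generated modules this follows by patching idempotents, in the manner of Milnor.

\begin{Lemma}\label{patching}
Let $Z$ be a finitely generated projective right $\wh S$-module. If $Z/Z\fP$ is extended for every prime $\fP$ of $S$, then $Z$ is extended.
\end{Lemma}

\begin{Proof}
Write $Z=\eps\wh G$, where $G=(eS)^n$, $A=\End_S(G)$ and $\eps$ is an idempotent of $\wh A$. Let $J$ be the Jacobson radical of the semilocal ring $A$. Then $\wh J$ is the radical of $\wh A$, and $A/J=\wh A/\wh J$. Call an ideal $I$ of $A$ \emph{good} if there is $u\in A$ with $u-\eps\in\wh J$ and $u^2-u\in I$. It is enough to have $u-\eps\in\wh I+\wh J$, since $u$ can then be corrected by an element of $I$. If $0$ is good, then $u$ and $\eps$ are conjugate idempotents, and $Z\cong\wh{uG}$.

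Every prime $I$ of $A$ is good. Indeed, $A/I=\End(G/G\fP)$ for a prime $\fP$ of $S$, and $Z/Z\fP\cong\wh Q$. Approximate modulo $\fm$ the projection onto $\wh Q$ and the inclusion of $\wh Q$ by maps $\pi\colon G/G\fP\to Q$ and $\iota\colon Q\to G/G\fP$. Then $\pi\iota$ is invertible, and $\iota(\pi\iota)^{-1}\pi$ is an idempotent of $A/I$ congruent to $\eps$ modulo $\fm$.

Let $I_1$ and $I_2$ be good, with elements $u_1$ and $u_2$. The element $v=u_1u_2+(1-u_1)(1-u_2)$ lies in $1+J$, and $u_1v\equiv vu_2$ modulo $I_1+I_2$. Replacing $u_2$ by $vu_2v^{-1}$, we may assume that $u_1-u_2\in I_1+I_2$. Choose $u$ with $u-u_j\in I_j$ for $j=1,2$. Then $u^2-u\in I_1\cap I_2$. Since $A/J$ is semisimple,
\[u-u_1\in(I_1+J)\cap(I_2+J)=(I_1\cap I_2)+J.\]
So $I_1\cap I_2$ is good.

Hence the intersection of the finitely many minimal primes of $A$ is good. This ideal is nilpotent, so idempotents lift modulo it, and $0$ is good.
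\end{Proof}

\begin{notation}\label{not}
From here to the end of \S\ref{s:countable} we take $\Omega=\N$, allowing some $\eps_i$ to be zero, and we assume that $X$ is balanced. We put
\[Y=\bigoplus_{i\ge1}\wh S\eps_i,\qquad Y_n=\bigoplus_{i\le n}\wh S\eps_i,\qquad K_n=\sum_{i>n}\wh S\eps_i\wh S.\]
Thus $Y$ is a projective \emph{left} module. If $I$ is an ideal of $S$ such that $X/XI$ is finitely generated and extended, then so is its dual $Y/IY$.
\end{notation}

The ideals $K_n$ are the analogues of the descending chain of ideals used in \cite{P2}. Here the chain need not be stationary, and its members need not be extended. The next result is the substitute.

\begin{Prop}\label{factors}
Let $n\in\N$ and $I=K_n\cap S$. Then $X/XI$ is finitely generated and extended.
\end{Prop}

\begin{Proof}
Let $\mathcal M$ be the set of primes of $\wh S$ minimal over $K_n$. We claim that each prime $\fP\supseteq I$ of $S$ contains $\fQ\cap S$ for some $\fQ\in\mathcal M$. Choose an idempotent $f\in S\setminus\fP$. The proper ideal $fK_nf$ of the noetherian ring $f\wh Sf$ contains a product of ideals $f\fQ_jf$ with $\fQ_j\in\mathcal M$. The product of the ideals $f(\fQ_j\cap S)f$ then lies in $I$, hence in $f\fP f$. So one of them lies in $f\fP f$, and the claim follows.

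Let $\fQ\in\mathcal M$. Then $\Omega(\fQ)\subseteq\{1,\dots,n\}$, so (F) holds at $\fQ\cap S$ by Lemma~\ref{branches}(ii). By the claim, $X/X\fP$ is extended for each prime $\fP\supseteq I$.

Choose an idempotent $e\in S$ with $\eps_1,\dots,\eps_n\in e\wh Se$. If $\fQ\in\mathcal M$ contains $e$, then $\Omega(\fQ)=\emptyset$, and $X=X(\fQ\cap S)$ by Remark~\ref{sums}. Only finitely many members of $\mathcal M$ do not contain $e$. Using the claim again, we find $m$ such that $\eps_i\in\wh\fP$ for all $i>m$ and all primes $\fP\supseteq I$. These $\eps_i$ lie in every prime of $\wh S$ containing $\wh I$, so they lie in $\wh I$. Thus $X/XI$ is finitely generated, and Lemma~\ref{patching} applies to it over $S/I$.
\end{Proof}

\begin{Lemma}\label{generic}
Let $\fq$ be a minimal prime of $\wh R$, and let $\fp=\fq\cap R$. There is a direct sum $B$ of finitely generated projective left $S_\fp$-modules such that $Y_\fq\cong B\otimes_{R_\fp}\wh R_\fq$.
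\end{Lemma}

\begin{Proof}
The rings $R_\fp$ and $\wh R_\fq$ are artinian, so Remark~\ref{standard}(3) applies to $S_\fp$ and to $\wh S_\fq$. For a prime $\fP$ of $S$ over $\fp$, let $B_\fP$ be the corresponding indecomposable projective left $S_\fp$-module. If (F) holds at $\fP$, write $Y/\fP Y\cong\wh Q$ and let $\lambda_\fP$ be the length of $Q_\fp$. Otherwise let $\lambda_\fP=\aleph_0$. Put $B=\bigoplus_\fP B_\fP^{(\lambda_\fP)}$.

We must show that $Y_\fq$ and $B\otimes_{R_\fp}\wh R_\fq$ have the same length modulo each prime $\fQ$ lying over $\fq$. Such a prime is a branch of $\fP=\fQ\cap S$. In case (F) we have $B/\fP B\cong Q_\fp$, so the two modules are already isomorphic modulo $\fP$. In case (I) both lengths are $\aleph_0$, because the idempotent defining $B_\fP$ is nonzero modulo $\fQ$, while the other indecomposable summands of $B$ vanish modulo $\fP$.
\end{Proof}

\section{Approximations and a Baire category argument}\label{s:approx}

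We keep Notation~\ref{not}. Following an idea of Whitehead \cite{Wh}, developed in \cite{traces}, we will build a projective right module out of finitely generated left modules.

\begin{Def}
An \emph{$n$-approximation} of $Y$ is a pair $N\subseteq F$ of finitely generated left $S$-modules, with $F$ projective, such that
\begin{itemize}
\item[(A1)] $\wh N$ is a homomorphic image of $Y$;
\item[(A2)] $\wh N$ contains a direct summand of $\wh F$ isomorphic to $Y_n$.
\end{itemize}
\end{Def}

\begin{Lemma}\label{onto}
Let $N\subseteq F$ be an $n$-approximation of $Y$. Let $W$ be a left $S$-module, and let $e\in S$ be an idempotent such that $eW$ is finitely generated over $R$. If there is a homomorphism $\varphi\colon Y_n\to\wh W$ with $e\varphi(Y_n)=e\wh W$, then there is a homomorphism $g\colon F\to W$ with $eg(N)=eW$.
\end{Lemma}

\begin{Proof}
By (A2), $\varphi$ extends to $\psi\colon\wh F\to\wh W$, and $e\psi(\wh N)=e\wh W$. As $\Hom(\wh F,\wh W)=\Hom(F,W)\otimes_R\wh R$, there is $g\colon F\to W$ with $(\wh g-\psi)(\wh F)\subseteq\fm\wh W$. Apply Nakayama's Lemma and faithful flatness.
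\end{Proof}

\begin{Prop}\label{criterion}
If $Y$ has an $n$-approximation for every $n$, then $X$ is extended.
\end{Prop}

\begin{Proof}
Choose $n_1<n_2<\cdots$ and $n_k$-approximations $N_k\subseteq F_k$ such that $\wh N_k$ is a homomorphic image of $Y_{n_{k+1}}$. Apply Lemma~\ref{onto} to $W=N_k$, with $e$ such that $N_k=SeN_k$. This gives maps $g_k\colon F_{k+1}\to F_k$ with
\[g_k(F_{k+1})=g_k(N_{k+1})=N_k.\]
Let $P$ be the direct limit of the right modules $F_k^*$ along the maps $g_k^*$.

For a right module $V$ we have $\Hom_S(P,V)=\varprojlim V\otimes_SF_k$. For every $j>k$, the image of $V\otimes_SF_j$ in $V\otimes_SF_k$ equals the image of $V\otimes_SN_k$. So these inverse systems satisfy the Mittag-Leffler condition, and $\Hom_S(P,-)$ is exact (cf.\ \cite{RG}). Thus $P$ is projective.

Let $b_k\colon Q_k\to\wh N_k\subseteq\wh F_k$ be a projective cover, and write $\wh g_k=b_ka_k$ with $a_k\colon\wh F_{k+1}\to Q_k$. The image of $b_ka_kb_{k+1}$ is $\wh N_k$. Hence $a_kb_{k+1}\colon Q_{k+1}\to Q_k$ is onto, and it splits. Therefore
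\[\wh P=\varinjlim\wh F_k^*=\varinjlim Q_k^*\]
is the limit of a sequence of split monomorphisms. The multiplicity of an indecomposable projective module in $\wh P$ is then the supremum of its multiplicities in the $Q_k^*$. By (A2), $Y_{n_k}$ is a summand of $\wh N_k$, hence of $Q_k$. Also $Q_k$ is a summand of $Y_{n_{k+1}}$. It follows that $\wh P\cong X$.
\end{Proof}

For a finitely generated left $S$-module $N$, we give
\[\mathcal H(N)=\Hom_{\wh S}(Y,\wh N)=\prod_{i\ge1}\eps_i\wh N\]
the product of the $\fm$-adic topologies. Each factor is a finitely generated $\wh R$-module, so $\mathcal H(N)$ is completely metrizable.

In a given corner, a well chosen homomorphism covers $K_m\wh N$ for some $m$. We need this to remain true, with the same $m$, after the homomorphism is perturbed.

\begin{Lemma}\label{baire}
Let $N$ be a finitely generated left $S$-module, let $e\in S$ be an idempotent, and let $\mathcal U\subseteq\mathcal H(N)$ be open and non-empty. There are $m\in\N$ and a non-empty open set $\mathcal V\subseteq\mathcal U$ such that $eK_m\wh N\subseteq\varphi(Y)$ for every $\varphi\in\mathcal V$.
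\end{Lemma}

\begin{Proof}
Put $\mathcal E_k=\{\varphi\in\mathcal H(N)\mid e\varphi(Y)=e\varphi(Y_k)\}$. These sets cover $\mathcal H(N)$, because $e\wh N$ is a noetherian $\wh R$-module.

They are also closed. Let $\varphi$ be in the closure of $\mathcal E_k$, and let $l\ge k$. For each $r$ there is $\psi\in\mathcal E_k$ with $(\varphi-\psi)(Y_l)\subseteq\fm^r\wh N$. Then
\[e\varphi(Y_l)\subseteq e\psi(Y_k)+\fm^re\wh N=e\varphi(Y_k)+\fm^re\wh N.\]
By Krull's Intersection Theorem, $e\varphi(Y_l)\subseteq e\varphi(Y_k)$. So $\varphi\in\mathcal E_k$.

By Baire's Theorem, some $\mathcal E_k$ contains a non-empty open set $\mathcal V\subseteq\mathcal U$. We may assume that $\mathcal V$ restricts only the first $m$ coordinates, where $m\ge k$. Let $\varphi\in\mathcal V$, $i>m$ and $z\in\eps_i\wh N$. Changing the $i$-th coordinate of $\varphi$ to $z$ gives another element of $\mathcal V$, with the same restriction to $Y_k$. Hence $e\wh Sz\subseteq e\varphi(Y_k)$. The subgroups $e\wh Sz$ generate $eK_m\wh N$.
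\end{Proof}

\begin{Prop}\label{corner}
Let $N$, $e$ and $\mathcal U$ be as in Lemma~\ref{baire}. There are $\varphi\in\mathcal U$ and a submodule $W$ of $N$ such that $\varphi(Y)\subseteq\wh W$ and $e\varphi(Y)=e\wh W$.
\end{Prop}

\begin{Proof}
Take $m$ and $\mathcal V$ from Lemma~\ref{baire}, and put $I=K_m\cap S$. By Proposition~\ref{factors}, we can identify $Y/IY$ with $\wh Q$ for a finitely generated projective left $S/I$-module $Q$. As $Y$ is projective, reduction modulo $I$ is a surjective $\wh R$-linear map
\[\mathcal H(N)\longrightarrow\Hom(\wh Q,\wh N/I\wh N)=\Hom(Q,N/IN)\otimes_R\wh R.\]
Choose $\varphi_0$ and $r$ with $\varphi_0+\fm^r\mathcal H(N)\subseteq\mathcal V$. Since $\wh R=R+\fm^r\wh R$, some $\varphi$ in this coset reduces to $\wh g$ for a homomorphism $g\colon Q\to N/IN$. Let $W$ be the inverse image of $g(Q)$ in $N$. Then $\wh W=\varphi(Y)+I\wh N$, and $eI\wh N\subseteq eK_m\wh N\subseteq\varphi(Y)$.
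\end{Proof}

\section{Descent of countably generated projective modules}\label{s:countable}

The module $W$ in Proposition~\ref{corner} need not be finitely generated, and only one of its corners is covered by $Y$. To obtain an approximation we truncate twice, first at a minimal prime and then modulo a nonzero element of $R$.

\begin{Th}\label{countable}
Every balanced module $X=\bigoplus_{i\ge1}\eps_i\wh S$ is extended.
\end{Th}

\begin{Proof}
By Proposition~\ref{criterion}, it is enough to show that $Y$ has an $n$-approximation for every $n$. If $\fa$ is a proper ideal of $R$, then $X/X\fa$ is balanced with respect to the $R/\fa$-algebra $S/\fa S$. By noetherian induction, we may assume that $Y/\fa Y$ has approximations of all orders whenever $\fa$ is proper and nonzero.

If $R$ is artinian, then $\wh S=S$ and we can take $N=F=Y_n$. Otherwise fix a minimal prime $\fq$ of $\wh R$, and put $\fp=\fq\cap R$. Then $\fp$ is a minimal prime different from $\fm$, so $\fm/\fp$ and $\kappa(\fp)$ are infinite.

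Fix $n$ and an idempotent $e\in S$ with $\eps_1,\dots,\eps_n\in e\wh Se$. Then $Y_n=\wh SeY_n$. Put $F=(Se)^n$. If $N$ is a submodule of $F$, call $\varphi\colon Y\to\wh N$ \emph{admissible} if its restriction to $Y_n$ is a split monomorphism into $\wh F$. There are admissible maps $Y\to\wh F$. By Nakayama's Lemma, admissibility depends only on the restriction of $\varphi$ to $Y_n$ modulo $\fm\wh N$. In particular, it is an open condition.

\smallskip
\noindent\textbf{Step 1.} \emph{There are a finitely generated submodule $N$ of $F$ and maps $\varphi_0,\varphi_1\in\mathcal H(N)$ such that $\varphi_0$ is admissible and $(\varphi_1)_\fq$ is onto.}

Proposition~\ref{corner} gives $W\subseteq F$ and an admissible $\varphi\colon Y\to\wh W$ with $e\varphi(Y)=e\wh W$. Let $B$ be as in Lemma~\ref{generic}. As $eW$ is finitely generated over $R$, there is a finitely generated summand $B_0$ of $B$ such that $\varphi_\fq$ maps $eB_0\otimes_{R_\fp}\wh R_\fq$ onto $e\wh W_\fq$.

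Let $g_1,\dots,g_r$ generate the $R_\fp$-module $\Hom(B_0,W_\fp)$. They induce linear maps $eB_0\otimes\kappa(\fp)\to eW\otimes\kappa(\fp)$, and some linear combination of these with coefficients in $\kappa(\fq)$ is onto. Surjectivity is the non-vanishing of a minor, and $\kappa(\fp)$ is infinite. So some combination with coefficients in $\kappa(\fp)$ is onto. Hence there is $g\colon B_0\to W_\fp$ with $eg(B_0)=eW_\fp$.

Choose a finitely generated submodule $N$ of $W$ with $N_\fp=g(B_0)$. Adding $SeW$ to $N$ does not change $N_\fp$, so we may assume that $eW\subseteq N$. Then $\varphi(Y_n)=\wh Se\varphi(Y_n)\subseteq\wh N$. Let $\varphi_0$ be equal to $\varphi$ on $Y_n$ and to zero on the other summands of $Y$. The finitely generated module $\wh N_\fq$ is a homomorphic image of $B_0\otimes_{R_\fp}\wh R_\fq$, hence of $(Y_l)_\fq$ for some $l$. Clearing denominators gives $\varphi_1$.

\smallskip
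Fix an idempotent $f\in S$ with $e\in fSf$ and $N=SfN$.

\smallskip
\noindent\textbf{Step 2.} \emph{There are a submodule $V$ of $N$, an element $s\in\fm\setminus\fp$ and an admissible map $\psi\colon Y\to\wh V$ such that $sN\subseteq V$ and $f\psi(Y)=f\wh V$.}

Choose $z_1,\dots,z_d\in fY$ whose images under $\varphi_1$ form a basis of $f\wh N\otimes_{\wh R}\kappa(\fq)$. For $\psi\in\mathcal H(N)$, let $D(\psi)$ be the image of $\psi(z_1)\wedge\dots\wedge\psi(z_d)$ under
\[\textstyle\bigwedge^d(f\wh N)\longrightarrow\bigwedge^d(f\wh N)\otimes_{\wh R}\kappa(\fq).\]
The kernel of this map is a submodule of a finitely generated $\wh R$-module, so it is closed. Hence the admissible maps $\psi$ with $D(\psi)\ne0$ form an open set $\mathcal U$. The expression $D(\varphi_0+t\varphi_1)$ is a polynomial in $t$ with leading coefficient $D(\varphi_1)\ne0$. As $\fm/\fp$ is infinite, it is nonzero for some $t\in\fm$. So $\mathcal U\neq\emptyset$.

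Proposition~\ref{corner} gives $\psi\in\mathcal U$ and $V\subseteq N$ with $\psi(Y)\subseteq\wh V$ and $f\psi(Y)=f\wh V$. Since $D(\psi)\ne0$ and $N=SfN$, the map $\psi_\fq\colon Y_\fq\to\wh N_\fq$ is onto. By faithful flatness of $R_\fp\to\wh R_\fq$, we get $(N/V)_\fp=0$. As $N$ is finitely generated, the required $s$ exists.

\smallskip
\noindent\textbf{Step 3.} \emph{There is a submodule $U$ of $V$ such that $U\subseteq F$ is an $n$-approximation.}

Choose $m$ with $f\psi(Y_m)=f\wh V$. Since $s^2\ne0$, the inductive hypothesis gives an $m$-approximation $N'\subseteq F'$ of $Y/s^2Y$. By Lemma~\ref{onto}, there is $h\colon F'\to V/s^2V$ with $fh(N')=f(V/s^2V)$. Let $U$ be a finitely generated submodule of $V$ whose image in $V/s^2V$ is $h(N')$. By Nakayama's Lemma, $fU=fV$. Therefore
\[sN=S(sfN)\subseteq SfV\subseteq U\qquad\text{and}\qquad s^2V\subseteq s^2N\subseteq sU.\]
It follows that $U/s^2V=h(N')$, and that $U/sU$ is a homomorphic image of $N'$. So there is an epimorphism $Y\to\wh U/s\wh U$. Any lifting $Y\to\wh U$ is onto, because $s\in\fm$. This proves (A1). Finally,
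\[\psi(Y_n)=\wh Sf\psi(Y_n)\subseteq\wh Sf\wh V\subseteq\wh U,\]
and $\psi$ is admissible. This proves (A2).
\end{Proof}

\section{Interlude: reduction to the countably generated case}\label{s:large}

In this section $X=\bigoplus_{i\in\Omega}\eps_i\wh S$ with $\Omega$ arbitrary. For $\Delta\subseteq\Omega$ we put $X_\Delta=\bigoplus_{i\in\Delta}\eps_i\wh S$.

\begin{Lemma}\label{partition}
Assume that $X$ is balanced, and let $e\in S$ be an idempotent. There is a partition of $\Omega$ into countable sets $\Delta$ such that each $X_\Delta$ is balanced at every prime of $S$ not containing $e$.
\end{Lemma}

\begin{Proof}
Let $\mathcal E$ be the set of primes of $\wh S$ not containing $e$, and put $c(\fQ)=|\Omega(\fQ)|$. Let $A=e\wh Se$ and $\fb_i=e\wh S\eps_i\wh Se$. For $\fQ\in\mathcal E$, we have $i\in\Omega(\fQ)$ if and only if $\fb_i\not\subseteq\fQ$. By Lemma~\ref{branches}(i), an index that lies in no such $\Omega(\fQ)$ can be taken as a block by itself. So we assume that there are none.

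Every $\Gamma\subseteq\Omega$ has a countable subset $\Gamma'$ with the following property: if $\fQ\in\mathcal E$ and $\Gamma\cap\Omega(\fQ)$ is infinite, then so is $\Gamma'\cap\Omega(\fQ)$. To see this, choose finitely many indices in $\Gamma$ whose ideals generate $\sum_{i\in\Gamma}\fb_i$, remove them from $\Gamma$, and repeat $\omega$ times. Let $\Gamma'$ be the set of removed indices.

Well-order $\mathcal E$ so that $c$ is non-decreasing, and let $\fQ(i)$ be the first prime with $i\in\Omega(\fQ(i))$. The intersections of the ideals $e\fQ e$ over the initial segments of $\mathcal E$ form a descending chain of ideals of $A$. This chain drops strictly at $\fQ(i)$, as $\fb_i$ shows. By Krull's Intersection Theorem, each strict drop remains strict modulo $\fm^rA$ for some $r$. Since $A/\fm^rA$ has finite length, there are only countably many strict drops. So only countably many primes are of the form $\fQ(i)$.

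For each of these primes $\fQ$, map the set $\{i\mid\fQ(i)=\fQ\}$ to the ordinal $0$ if $c(\fQ)\le\aleph_0$, and injectively into the cardinal $c(\fQ)$ otherwise. This defines an ordinal-valued function $h$ on $\Omega$ with countable fibers. If $\fQ\in\mathcal E$ and $i\in\Omega(\fQ)$, then $c(\fQ(i))\le c(\fQ)$. Hence $h(i)<c(\fQ)$, and $h(i)=0$ if $c(\fQ)\le\aleph_0$. Define recursively
\[\Gamma_\alpha=\Omega\setminus\bigcup_{\beta<\alpha}\Delta_\beta,\qquad\Delta_\alpha=\Gamma_\alpha'\cup\big(\Gamma_\alpha\cap h^{-1}(\alpha)\big).\]
The non-empty sets $\Delta_\alpha$ are countable, and they form a partition of $\Omega$.

Let $\fQ\in\mathcal E$. If $c(\fQ)\le\aleph_0$, then $\Omega(\fQ)\subseteq\Delta_0$. Suppose that $c(\fQ)>\aleph_0$. For $\alpha<c(\fQ)$, fewer than $c(\fQ)$ indices are used before stage $\alpha$, so $\Delta_\alpha\cap\Omega(\fQ)$ is infinite. For $\alpha\ge c(\fQ)$ this intersection is empty. As $X$ is balanced, the branches of a prime $\fP$ with $e\notin\fP$ either all have $c\le\aleph_0$, or all have the same uncountable value of $c$. In both cases Lemma~\ref{branches}(i) and the description just given show that each $X_{\Delta_\alpha}$ is balanced at $\fP$.
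\end{Proof}

The partitions for different idempotents are combined by a closure argument of Kaplansky's type.

\begin{Prop}\label{split}
If $X$ is balanced, then $\Omega$ has a partition into countable sets $\Delta$ such that each $X_\Delta$ is balanced.
\end{Prop}

\begin{Proof}
We use induction on $\lambda=|\Omega|$, which we may assume to be uncountable. For each $i$ choose an idempotent $e_i\in S$ with $\eps_i\in e_i\wh Se_i$, and let $\Pi_i$ be a partition given by Lemma~\ref{partition} for $e_i$. Call $\Gamma\subseteq\Omega$ \emph{closed} if it is a union of blocks of $\Pi_i$ for every $i\in\Gamma$. The union of a chain of closed sets is closed, and each infinite set lies in a closed set of the same cardinality. So $\Omega$ is the union of a continuous chain $(\Gamma_\alpha)_{\alpha<\lambda}$ of closed sets, with $\Gamma_0=\emptyset$ and $|\Gamma_\alpha|\le|\alpha|+\aleph_0<\lambda$. By induction, it suffices to prove that $X_{\Theta\setminus\Gamma}$ is balanced whenever $\Gamma\subseteq\Theta$ are closed.

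Let $\fP$ be a prime of $S$. If $e_i\notin\fP$ for some $i\in\Gamma$, then $\Theta\setminus\Gamma$ is a union of blocks of $\Pi_i$, and Remark~\ref{sums} applies. Otherwise $X_\Gamma=X_\Gamma\fP$, so we only need $X_\Theta$ to be balanced at $\fP$. Either $X_\Theta=X_\Theta\fP$, or $e_i\notin\fP$ for some $i\in\Theta$ and Remark~\ref{sums} applies again.
\end{Proof}

\begin{Th}\label{descent}
Let $S$ be a locally finite algebra over a commutative local noetherian ring $R$, and let $X$ be a projective right $\wh S$-module. The following statements are equivalent:
\begin{itemize}
\item[(i)] $X$ is extended;
\item[(ii)] $X/X\fP$ is extended for every prime ideal $\fP$ of $S$;
\item[(iii)] $X$ is balanced.
\end{itemize}
\end{Th}

\begin{Proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{necessary}. That (iii) implies (i) follows from Proposition~\ref{split} and Theorem~\ref{countable}.
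\end{Proof}

\section{The parametrization of pure projective modules}\label{s:param}

Let $\mathcal C$ be a set of representatives of the finitely generated $R$-modules. From now on $S$ is the functor ring
\[S=\bigoplus_{M,M'\in\mathcal C}\Hom_R(M,M'),\]
which is a locally finite $R$-algebra. It is well known that $H(P)=\bigoplus_{M\in\mathcal C}\Hom_R(M,P)$ defines an equivalence between the pure projective $R$-modules and the projective right $S$-modules. If $T$ is a flat commutative $R$-algebra, then $S\otimes_RT$ is the functor ring of the modules $M\otimes_RT$. So there is a similar equivalence, also denoted by $H$, between the summands of direct sums of these modules and the projective right $S\otimes_RT$-modules. These equivalences are compatible with base change.

Recall that $T(\fp)$ is the completion of the local ring at a prime $\fp$ of $R$ or of $\wh R$. Over a complete local ring, we write $[Z:N]$ for the multiplicity of a finitely generated indecomposable module $N$ in a pure projective module $Z$. Modules are taken up to isomorphism in the following definition.

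\begin{Def}\label{points}
Let $\Lc$ be the set of indecomposable summands of the modules $\wh M$ with $M\in\mathcal C$. For a pure projective $R$-module $P$ and $L\in\Lc$, put $\mu_P(L)=[\wh P:L]$.

A \emph{point} is a pair $x=(\fp,N)$, where $\fp$ is a prime of $R$ and $N$ is an indecomposable summand of $M\otimes_RT(\fp)$ for some $M\in\mathcal C$. A \emph{branch} of $x$ is a pair $y=(\fq,N')$, where $\fq$ is a minimal prime of $\fp\wh R$ and $N'$ is an indecomposable summand of $N\otimes_{T(\fp)}T(\fq)$. We put
\[\Lc_y=\{L\in\Lc\mid[L\otimes_{\wh R}T(\fq):N']\ne0\},\]
and we let $\Lc_x$ be the union of the sets $\Lc_y$ over the branches $y$ of $x$.
\end{Def}

Every finitely generated module over the Henselization $R^h$ is a summand of a module $M\otimes_RR^h$ with $M\in\mathcal C$ \cite{FSW}. So $\Lc$ consists of the completions of the finitely generated indecomposable $R^h$-modules.

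\begin{Lemma}\label{dictionary}
There is a bijection $x\mapsto\fP_x$ from the points to the primes of $S$, and for each $x=(\fp,N)$ a bijection $y\mapsto\fQ_y$ from the branches of $x$ to the branches of $\fP_x$, with the following properties:
\begin{itemize}
\item[(i)] $\fP_x$ lies over $\fp$. A homomorphism $g\colon M\to M'$ is outside $\fP_x$ if and only if the identity of $N$ factors through $g\otimes T(\fp)$.
\item[(ii)] If $P$ is pure projective, then $\big(H(P)/H(P)\fP_x\big)_\fp$ has length $[P\otimes_RT(\fp):N]$.
\item[(iii)] Let $L\in\Lc$ and $H(L)=\eps\wh S$. Then $L\in\Lc_y$ if and only if $\eps\notin\fQ_y$, and $L\in\Lc_x$ if and only if $\eps\notin\wh{\fP_x}$.
\end{itemize}
In particular, different points have no branch in common.
\end{Lemma}

\begin{Proof}
The primes of $S$ over $\fp$ and the primes of $S\otimes_RT(\fp)$ over the maximal ideal both correspond to the primes of $S\otimes_R\kappa(\fp)$. By Remark~\ref{standard}(3), they correspond to the indecomposable projective modules $H(N)$, where $(\fp,N)$ is a point. Write $H(N)=u(S\otimes_RT(\fp))$ with $u$ idempotent. The prime attached to $N$ consists of the elements $g$ such that $uagbu$ lies in the radical of the local ring $\End(N)$ for all $a,b$. This gives (i), and (ii) is the multiplicity formula of Remark~\ref{standard}(3).

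In the same way, the primes of $\wh S$ over $\fq$ correspond to the indecomposable summands $N'$ of the modules $M\otimes_RT(\fq)$, and the analogues of (i) and (ii) hold. The prime of $S\otimes_RT(\fq)$ attached to $N'$ contracts to the prime attached to $N$ if and only if it does not contain $u$. This means that $N'$ is a summand of $N\otimes_{T(\fp)}T(\fq)$. We obtain the bijection between branches and the first part of (iii). The second part follows from Lemma~\ref{branches}(i).
\end{Proof}

Condition (F) involves projective modules over $S/\fP_x$. We show next that the ones we need come from finitely generated $R$-modules.

\begin{Prop}\label{lifting}
Let $x=(\fp,N)$ be a point, and let $P$ be a pure projective $R$-module such that $Q=H(P)/H(P)\fP_x$ is finitely generated. Then $Q\cong H(M)/H(M)\fP_x$ for a finitely generated $R$-module $M$.
\end{Prop}

\begin{Proof}
Put $\fP=\fP_x$ and $T=T(\fp)$, and let $\fn$ be the maximal ideal of $T$. There are $E\in\mathcal C$ and $u\in\End_R(E)$ such that $u$ induces an idempotent endomorphism of $H(E)/H(E)\fP$ with image isomorphic to $Q$. The finite $T$-algebra $T[u]$ is a product of local rings. So one of its idempotents gives a Fitting decomposition $E\otimes_RT=E^0\oplus E^1$, where $u$ is invertible on $E^1$ and topologically nilpotent on $E^0$. Modulo the prime attached to $N$, the element $u$ is idempotent, so it agrees with the projection onto $E^1$. Hence $Q_\fp$ has length $[E^1:N]$.

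It suffices to find a finitely generated module $M$ such that
\[\text{a power $u^k$, $k\ge1$, factors through $M$, and}\quad[M\otimes_RT:N]=[E^1:N].\tag{$*$}\]
Indeed, $Q$ is then a summand of $H(M)/H(M)\fP$. By Lemma~\ref{dictionary}(ii), the complement vanishes at $\fp$. It is torsion-free over $R/\fp$, so it is zero.

\smallskip
\noindent\emph{Case 1: $N$ is not free.} Choose $r$ such that $N/\fn^rN$ is not free over $T/\fn^r$. Write $E=G/Z$ with $G$ free of finite rank, and lift $u$ to $v\in\End_R(G)$. Put $M=G/v^k(Z)$. Then $v^k$ induces a map $E\to M$ whose composition with the projection $M\to E$ is $u^k$. The Fitting decomposition $G\otimes_RT=G^0\oplus G^1$ for $v$ induces $Z\otimes_RT=Z^0\oplus Z^1$, with $v(Z^1)=Z^1$ and $G^1/Z^1=E^1$. So
\[M\otimes_RT\cong E^1\oplus G^0/v^k(Z^0).\]
For large $k$ we have $v^k(Z^0)\subseteq\fn^rG^0$. The second summand is then free modulo $\fn^r$, so it has no summand isomorphic to $N$. This gives $(*)$.

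\smallskip
\noindent\emph{Case 2: $N=T$, and $T$ is not a discrete valuation ring.} Here $T$ may be a field. The module $\fn$ has no nonzero free summand: if $\fn=zT\oplus\fa$ with $z$ regular, then $z\fa\subseteq zT\cap\fa=0$, so $\fn=zT$ and $T$ is a discrete valuation ring. Write $E^0=T^a\oplus E'$, where $E'$ has no nonzero free summand. Let $M$ be the inverse image in $E$ of $\fn T^a\oplus E'\oplus E^1$. The latter module contains $\fn(E\otimes_RT)$, so it equals $M\otimes_RT$. For large $k$ we have $u^k(E)\subseteq M$, and $(*)$ holds.

\smallskip
\noindent\emph{Case 3: $N=T$ is a discrete valuation ring.} Then so is $R_\fp$. Let $\fp_0$ be the minimal prime contained in $\fp$, and let $x_0=(\fp_0,\kappa(\fp_0))$. By Lemma~\ref{dictionary}(i), $\fP_{x_0}$ consists of the maps that vanish at $\fp_0$, and $\fP_{x_0}\subseteq\fP$. The module $P\otimes_RT$ is a direct sum of cyclic modules, only finitely many of which are free. So $P_{\fp_0}$ is finite dimensional. By Lemmas~\ref{dictionary}(ii) and~\ref{necessary}, $H(P)/H(P)\fP_{x_0}$ is finitely generated. Apply Case~2 to $x_0$, and reduce modulo $\fP$.
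\end{Proof}

\begin{Th}\label{main}
Let $R$ be a commutative local noetherian ring. The assignment $P\mapsto\mu_P$ is a bijection from the isomorphism classes of pure projective $R$-modules onto the cardinal-valued functions $\mu$ on $\Lc$ that satisfy, at each point $x=(\fp,N)$ with $\fp\ne\fm$, one of the following conditions:
\begin{itemize}
\item[(a)] there is a finitely generated $R$-module $M$ with $\mu(L)=\mu_M(L)$ for all $L\in\Lc_x$;
\item[(b)] the sums $\sum_{L\in\Lc_y}\mu(L)$, for $y$ a branch of $x$, are all equal to the same infinite cardinal.
\end{itemize}
Moreover, $P\cong\bigoplus_jP_j$ if and only if $\mu_P=\sum_j\mu_{P_j}$, for any family of pure projective modules $P_j$. The module $P$ is finitely, respectively countably, generated if and only if $\sum_L\mu_P(L)$ is finite, respectively countable.
\end{Th}

\begin{Proof}
By \cite[Theorem~9.11]{HPW}, two pure projective $R$-modules are isomorphic if they become isomorphic over $\wh R$. This gives injectivity and the statement on direct sums. The statement on generators follows from faithful flatness. It remains to find the image.

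Given $\mu$, put $X=\bigoplus_LH(L)^{(\mu(L))}$. Then $\mu$ is in the image if and only if $X$ is extended. By Lemma~\ref{dictionary}(iii), $|\Omega(\fQ_y)|=\sum_{L\in\Lc_y}\mu(L)$. So (b) is condition (I) at $\fP_x$. The module $H(L)/H(L)\fP_x$ is zero for $L\notin\Lc_x$. For $L\in\Lc_x$ these modules are indecomposable projective and pairwise non-isomorphic. So (a) says that $X/X\fP_x$ is extended from $H(M)/H(M)\fP_x$ for some finitely generated $M$, and it implies (F).

If $\mu=\mu_P$, then $X$ is balanced, and by Proposition~\ref{lifting} condition (a) holds wherever (F) does. Conversely, assume that (a) or (b) holds at each point with $\fp\neq\fm$. Then $X$ is balanced at the corresponding primes. If $\fP$ lies over $\fm$, then $\wh S/\wh\fP=S/\fP$, so $X$ is balanced at $\fP$ by Lemma~\ref{necessary}. By Theorem~\ref{descent}, $X$ is extended.
\end{Proof}

\begin{Rem}
The functor ring of the finitely generated modules over any module-finite $R$-algebra $\Lambda$ is locally finite. So Theorem~\ref{descent} also determines the modules $\wh P$ for $P$ a pure projective $\Lambda$-module, with (F) in place of (a).
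\end{Rem}

\section{Levy--Odenthal criteria in higher dimension. Some examples}\label{s:examples}

Throughout this section $\mu$ is a cardinal-valued function on $\Lc$, and $E=\bigoplus_LL^{(\mu(L))}$. We call an $\wh R$-module \emph{extended} if it is isomorphic to $\wh P$ for some $R$-module $P$. If $E\cong\wh P$, then $P$ is pure projective by \cite[Corollary~9.7]{HPW}. For a point $x=(\fp,N)$ consider the following system of linear equations.
\begin{itemize}
\item[$(\mathrm{LO}_x)$] There is a cardinal $\lambda_x$ such that, for every branch $(\fq,N')$ of $x$,
\[\sum_{L\in\Lc}[L\otimes_{\wh R}T(\fq):N']\,\mu(L)=[N\otimes_{T(\fp)}T(\fq):N']\,\lambda_x.\]
\end{itemize}

\begin{Prop}\label{equations}
If $E$ is extended, then $(\mathrm{LO}_x)$ holds at every point. Conversely, assume that $(\mathrm{LO}_x)$ holds at $x=(\fp,N)$, and that either $\dim R/\fp\le1$, or $\lambda_x$ is zero or infinite. Then $H(E)$ is balanced at $\fP_x$.
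\end{Prop}

\begin{Proof}
If $E\cong\wh P$, take $\lambda_x=[P\otimes_RT(\fp):N]$, and recall that different points have no branch in common.

For the converse put $X=H(E)$ and $Z=X/X\fP_x$. If $\lambda_x$ is infinite, then (I) holds. If it is finite, then $Z$ is finitely generated by Lemma~\ref{branches}(i), and $Z=0$ if $\lambda_x=0$. The case $\fp=\fm$ is trivial. So let $\lambda_x$ be finite and $\dim R/\fp=1$. We use the gluing argument behind the classical criterion \cite{LO,HW}.

Let $V$ be the indecomposable projective right module over $(S/\fP_x)_\fp$. The ring $\kappa(\fp)\otimes_R\wh R$ is artinian. The equations say that the projective modules $Z_\fp$ and $\wh V^{\lambda_x}$ have the same length modulo each branch of $\fP_x$, so we may identify them. Each element of $Z_\fp/Z$ is killed by a power of $\fm$, so this module is unchanged by $-\otimes_R\wh R$. Hence the kernel $Q$ of $V^{\lambda_x}\to Z_\fp/Z$ satisfies $\wh Q\cong Z$. By faithful flatness $Q$ is finitely generated and projective over $S/\fP_x$, so (F) holds.
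\end{Proof}

Together with Theorem~\ref{descent}, this gives the following criterion.

\begin{Cor}\label{LOgeneral}
Assume that $\sum_{L\in\Lc_x}\mu(L)$ is zero or infinite at every point $x=(\fp,N)$ with $\dim R/\fp\ge2$. Then $E$ is extended if and only if $(\mathrm{LO}_x)$ holds at every point.
\end{Cor}

The hypothesis is vacuous if $\dim R=1$. If, in addition, $R$ is a domain and $\wh R$ is reduced, there is only one point with $\fp\ne\fm$, and its equations say that $E$ has the same rank at all minimal primes of $\wh R$. This contains \cite[Theorem~11.8]{HPW}.

\begin{Cor}\label{bundles}
Let $(E_i)_{i\in\Omega}$ be an infinite family of finitely generated $\wh R$-modules that are free and nonzero at every non-maximal prime of $\wh R$. Then $\bigoplus_iE_i$ is extended.
\end{Cor}

\begin{Proof}
By Elkik's theorem \cite[Th\'eor\`eme~3]{E}, a finitely generated $\wh R$-module that is locally free on the punctured spectrum is extended from $R^h$. So each $E_i$ is a direct sum of members of $\Lc$. At a point $(\fp,N)$ with $\fp\ne\fm$, the equations hold with $\lambda_x=|\Omega|$ if $N$ is free, and with $\lambda_x=0$ otherwise. Apply Corollary~\ref{LOgeneral}.
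\end{Proof}

In dimension two the equations are no longer enough, because the divisor class group intervenes. For finitely generated torsion-free modules, condition (ii) below and the argument for it are known; see \cite{W} and \cite[Chapter~2]{LW}. We write $t(E)$ for the torsion submodule.

\begin{Cor}\label{surfaces}
Assume that $\wh R$ is a normal domain of dimension two. Then $E$ is extended if and only if the following hold:
\begin{itemize}
\item[(i)] for each prime $\fp$ of $R$ of height one and each $n\in\N$, the multiplicity of $\wh R_\fq/\fp^n\wh R_\fq$ as a summand of $E_\fq$ is the same for all primes $\fq$ lying over $\fp$;
\item[(ii)] if $E$ has finite rank, then the divisor class of the finitely generated module $E/t(E)$ lies in the image of $\operatorname{Cl}(R)\to\operatorname{Cl}(\wh R)$.
\end{itemize}
\end{Cor}

\begin{Proof}
The ring $R$ is a normal domain. The points over a prime $\fp$ of height one are given by the modules $T(\fp)/\fp^nT(\fp)$ and by $T(\fp)$. The equations for the former are (i). Those for the latter always hold, as $\wh R$ is a domain. There is one point $x$ over $0$. It has one branch, and $\Lc_x$ consists of the modules of positive rank. By Proposition~\ref{equations} and Theorems~\ref{descent} and~\ref{main}, it remains to show that, for $E$ of finite rank, (ii) is equivalent to condition (a) at $x$.

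Let $E_0$ be the sum of the summands $L^{(\mu(L))}$ with $L\in\Lc_x$. It is finitely generated, and (a) says that some $\wh M$ is the direct sum of $E_0$ and a torsion module. As $t(\wh M)=\wh{t(M)}$, this implies (ii).

Assume (ii), with $E_0\ne0$. If $A$ and $B$ are finitely generated $R$-modules and $A$ is torsion-free, then $\operatorname{Ext}^1_R(A,B)$ has finite length. So every extension of $\wh A$ by $\wh B$ is extended. By Bourbaki's theorem \cite[VII, \S4.9]{B}, $E_0/t(E_0)$ has a free submodule whose factor $\fa$ is torsion-free of rank one. The module $\fa$ has finite colength in $\fa^{**}$, which is extended by (ii). Hence $\fa$ is extended, and so is $E_0/t(E_0)$. Now write $E_0\oplus E_1\cong\wh{M_1}$ with $M_1$ finitely generated. Then $E_0\oplus t(E_1)$ is an extension of $E_0/t(E_0)$ by $\wh{t(M_1)}$. So it is extended, and (a) holds.
\end{Proof}

We finish with indecomposable pure projective modules that are not finitely generated. As recalled in the introduction, they lie in no category $\Add(M)$ with $M$ finitely generated.

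\begin{Ex}\label{flows}
Let $\fp$ be a non-minimal prime of $R$ such that $\dim R/\fp=1$ and $\fp\wh R$ has minimal primes $\fq_1,\dots,\fq_r$ with $r\ge2$. Then $R$ has at least $2^{\aleph_0}$ pairwise non-isomorphic indecomposable pure projective modules that are not finitely generated.

This applies to $R=\mathbb C[t_1,t_2]_{(t_1,t_2)}$ and $\fp=(t_2^2-t_1^2-t_1^3)$. If $vw$ is the factorization of this generator in $\wh R$, then one of the modules satisfies
\[\wh P\cong\wh R/(w)\oplus\wh R/(vw^2)\oplus\wh R/(v^2w^3)\oplus\cdots.\]
\end{Ex}

\begin{Proof}
For $a,b\in\No$, not both zero, let $L_{a,b}$ be the image of
\[\wh R\longrightarrow\wh R_{\fq_1}/\fp^a\wh R_{\fq_1}\times\prod_{j\ge2}\wh R_{\fq_j}/\fp^b\wh R_{\fq_j}.\]
These modules are cyclic, hence indecomposable. They are pairwise non-isomorphic, because the powers of $\fp R_\fp$ are distinct. Over a local ring of dimension one, a finitely generated module over the completion is extended if it is so after inverting the elements outside the minimal primes of the base ring \cite[Theorem~4.1]{HW}. Applied to $R/\fp^{a+b}$, this shows that $L_{a,b}\oplus L_{b,a}$ is extended. So $L_{a,b}\in\Lc$.

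Apart from points over $\fm$, these modules lie in $\Lc_x$ only for $x=(\fp,T(\fp)/\fp^nT(\fp))$ with $n\in\N$. By Corollary~\ref{LOgeneral}, $\bigoplus L_{a,b}^{(\mu(a,b))}$ is extended if and only if
\[\sum_b\mu(n,b)=\sum_a\mu(a,n)\qquad\text{for every }n\in\N.\]
So each sequence $0=a_0<a_1<a_2<\cdots$ gives a pure projective module $P$ with $\wh P\cong\bigoplus_{i\ge0}L_{a_i,a_{i+1}}$. The multiplicities of a summand of $P$ are $0$ or $1$, and they satisfy $\mu(a_{i-1},a_i)=\mu(a_i,a_{i+1})$ for all $i\ge1$. Hence they are all equal, and $P$ is indecomposable.
\end{Proof}

\begin{Ex}
The ring $R=\mathbb C[t_1,t_2,t_3]_{(t_1,t_2,t_3)}$ has an indecomposable, torsion-free, pure projective module of infinite rank.
\end{Ex}

\begin{Proof}
Take $\fp=(t_2^2-t_1^2-t_1^3,t_3)$, and keep the notation of Example~\ref{flows}. For $a,b\in\N$, let $I_{a,b}\subseteq\wh R$ be the annihilator of $L_{a,b}$. The module $I_{a,b}\oplus I_{b,a}$ is the first syzygy of an extended module, so $I_{a,b}\in\Lc$. Let $(a_i)_{i\in\mathbb Z}$ be distinct positive integers, and put $E=\bigoplus_{i\in\mathbb Z}I_{a_i,a_{i+1}}$.

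At each non-maximal prime of $\wh R$ other than $\fq_1$ and $\fq_2$, the module $E$ is free of rank $\aleph_0$. The ring $T(\fp)$ is regular of dimension two, so the modules $\fp^nT(\fp)$, $n\in\No$, are indecomposable and pairwise non-isomorphic. For $j=1,2$ we have $E\otimes_{\wh R}T(\fq_j)\cong\bigoplus_i\fp^{a_i}T(\fq_j)$. Hence all the equations hold, and $E\cong\wh P$ by Corollary~\ref{LOgeneral}. The module $P$ is torsion-free of infinite rank. For a summand of $P$, the equations at $(\fp,\fp^{a_i}T(\fp))$ force $I_{a_{i-1},a_i}$ and $I_{a_i,a_{i+1}}$ to have the same multiplicity. So $P$ is indecomposable.
\end{Proof}

\end{document}
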